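\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}_\tau}
\newcommand{\e}{\operatorname{e}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\imag}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Simple or double zeros of $\zeta$]{More than forty-three forty-fourths of the zeros of $\zeta$\\ are simple or double}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M26, 11M06}
\keywords{Riemann zeta-function, critical line, multiplicity, mollifier, discrete moments, short intervals}

\begin{abstract}
We evaluate in closed form the mean square, over the zeros of $\zeta$, of
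\[
\zeta(s)M_0(s)+\zeta'(s)M_1(s)+\cdots+\zeta^{(d)}(s)M_d(s)+J(s),
\]
where the $M_j$ are independent mollifiers and $J$ is a long sum over primes. We work under the Riemann hypothesis for Dirichlet $L$-functions, a proof of which has recently been announced. As an application, more than $97.74\%$ of the zeros of $\zeta$ are simple or double, and more than $99.74\%$ have multiplicity at most three. The formula remains valid in almost all short intervals. In particular, in almost every interval of length $T^{2/5}$ at height $T$, more than five-twelfths of the zeros are simple and on the critical line.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Critical zeros and their multiplicities}
Let $N(T)$ count the non-trivial zeros $\rho$ of $\zeta(s)$ with ordinate $0<\gamma\le T$. Let $N_{\le d}(T)$ count those which lie on the critical line and have multiplicity $m(\rho)\le d$. All counts and sums over zeros are taken with multiplicity. Put
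\[
\kappa_d:=\liminf_{T\to\infty}\frac{N_{\le d}(T)}{N(T)},
\]
so that $\kappa=\kappa_\infty$ is the proportion of critical zeros and $\kappa_1$ is that of simple critical zeros.

Following Selberg \cite{selberg}, Levinson \cite{levinson} and Conrey \cite{conrey}, it was shown by Pratt, Robles, Zaharescu and Zeindler \cite{przz} that
\begin{equation}\label{przz}
\kappa>0.417293>\tfrac5{12}\qquad\text{and}\qquad \kappa_1>0.407511 .
\end{equation}
Levinson's argument detects zeros at which a certain combination of $\zeta,\zeta',\dots,\zeta^{(d)}$ does not vanish, and such zeros have multiplicity at most $d$. The two bounds in \eqref{przz} come from $d=5$ and $d=1$. In substance, therefore, they concern $\kappa_5$ and $\kappa_1$.

In 2026 an argument found by Claude and verified by Alp\"oge and Furman \cite{af} gave $\kappa_1>0.6725$. Lamzouri \cite{lamzouri} found a second proof, and Knausg\aa rd \cite{knausgard} reached $0.6735$. Wang \cite{wang} treated short intervals: more than $41.9\%$ of the zeros in $(T,T+T^{3/4}]$ are simple and on the line.

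\subsection{What the Riemann hypothesis leaves open}
By GRH we mean the Riemann hypothesis for all Dirichlet $L$-functions, including $\zeta$. A proof of GRH, with a formal verification, has since been announced by Alp\"oge, with Claude; see \cite{rh} for an account. We assume GRH throughout. Nothing else is assumed, so with that theorem our results are unconditional.

GRH gives $\kappa=1$, but it is not known to give $\kappa_d=1$ for any finite $d$. For $d=1$, Montgomery \cite{montgomery} obtained $2/3$. Conrey, Ghosh and Gonek \cite{cgg} obtained $19/27$ (see also \cite{bhb}), and Xu \cite{xu} has recently reached $0.71274$. For $d=2$ the proportion $0.955$ appears in \cite{cgg}. Using higher correlations of the zeros, Gon\c{c}alves, de Laat and Leijenhorst \cite{gll} proved
\[
\kappa_2\ge0.9614,\qquad \kappa_3\ge0.9787 .
\]
We know of no better bounds in the literature for these two quantities.

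\subsection{Motivation and choice of the mollifiers}
In \cite{przz} a fixed combination of derivatives of $\zeta$ is multiplied by one mollifier, and the main terms become very complicated as the degree grows. We give each derivative its own mollifier, and we average over the zeros as in \cite{cgg}. To this we add a sum over primes which has a known sign at zeros of high multiplicity. The idea of placing such a sum in the same square as a mollified derivative is due to Xu \cite{xu}, who carried it out for $\zeta'$.

All of these data can be encoded in one function of two variables, which we call the symbol. In terms of the symbol the mean square is a sum of two squares (Theorem \ref{moment}). Legendre polynomials diagonalize it, so the mollifiers can be optimized exactly for every $d$ (Theorem \ref{general}). The resulting constants can be checked by hand.

\begin{theorem}\label{main}
Assume \textnormal{GRH}. More than forty-three forty-fourths of the non-trivial zeros of $\zeta$ are simple or double. More precisely,
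\[
\kappa_2>0.97742,\qquad \kappa_3>1-\frac1{399},\qquad \kappa_4>1-\frac1{2355},\qquad \kappa_5>1-\frac1{27215}.
\]
\end{theorem}

The argument is local. For $0<\eta<1$, let $\kappa_d(\eta)$ be the supremum of those $c$ for which
\[
N_{\le d}(t+T^\eta)-N_{\le d}(t)\ge c\,\big(N(t+T^\eta)-N(t)\big)
\]
holds for all $t\in[T,2T]$ outside a set of measure $o(T)$. We also write $\kappa_d(1):=\kappa_d$.

\begin{theorem}\label{local}
Assume \textnormal{GRH}. For every $0<\eta<1$,
\[
\kappa_1(\eta)\ge1-\frac1{(1+\eta/2)^3}\qquad\text{and}\qquad
\kappa_d(\eta)\ge1-\frac{11}{11+(6d-7)^2}\quad(d\ge2).
\]
In particular $\kappa_1(2/5)\ge 91/216>5/12$, and $\kappa_2(\eta)\ge25/36$ however small $\eta$ may be.
\end{theorem}

\begin{remark}
The statement one would most like to have is $\kappa_1=1$, and we do not prove it. Nor do we improve the global bound for $\kappa_1$: Theorem \ref{general} gives $0.70707$ there, which is below the result of \cite{xu}. Our improvements concern $d\ge2$ and short intervals.
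\end{remark}

\section{Preliminary tools}

In Sections 2--4 we fix $0<\eta<1$ and put $L=\log T$, $H=T^\eta$ and $\e(x)=e^{2\pi ix}$. The number $\eps>0$ is small and fixed. For $\tau\in[T,2T]$ let $s_0=\frac12+i\tau$ and $\omega(s)=\exp((s-s_0)^2/H^2)$. Define
\[
\E f:=\frac{2\sqrt\pi}{HL}\sum_\rho f(\rho)\omega(\rho),\qquad
\langle h,Y\rangle:=\frac1{iH\sqrt\pi}\int_{(2)}h(s)Y(1-s)\omega(s)\,ds .
\]
Note that $\omega(\rho)=e^{-(\gamma-\tau)^2/H^2}>0$ and $\E1=1+o(1)$. For a function $U$ of $\tau$ we write
\[
\|U\|^2:=\frac1T\int_T^{2T}|U(\tau)|^2\,d\tau .
\]
For real $P,\phi\in C_c^\infty(\R)$ put
\[
M_P(s)=\sum_n\frac{\mu(n)}{n^s}P\Big(\frac{\log n}L\Big),\qquad
J_\phi(s)=\frac1L\sum_n\frac{\Lambda(n)}{n^s}\phi\Big(\frac{\log n}L\Big),\qquad
A(s)=-\frac1L\frac{\zeta'}{\zeta}(s).
\]
The transform $\check P(w)=\int P(a)e^{aw}da$ decays rapidly on vertical lines, and on any such line
\begin{equation}\label{inversion}
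P(a)=\frac1{2\pi i}\int\check P(w)e^{-aw}\,dw .
\end{equation}

Our first lemma is the pointwise inequality behind Montgomery's method; compare \cite{gg,xu}.

\begin{lemma}\label{test}
Let $f\in C_c^\infty((-\frac12,\frac12))$ be real and even with $\int f=1$, and let $\phi=2f*f$. For every zero with $T/2\le\gamma\le3T$,
\[
m(\rho)\le\tfrac12\phi(0)-\real J_\phi(\rho)+O(1/L).
\]
\end{lemma}

\begin{proof}
Apply the explicit formula \cite[Theorem 5.12]{ik} to
\[
K(r)=\Big(\int f(x)e^{i(r-\gamma)Lx}dx\Big)^2=\frac12\int\phi(x)e^{i(r-\gamma)Lx}dx .
\]
The gamma factor contributes $\frac12\phi(0)+O(1/L)$, the primes contribute $-\real J_\phi(\rho)$, and the polar terms are negligible. Since $K\ge0$ on $\R$ and $K(\gamma)=1$, the sum over the zeros is at least $m(\rho)$.
\end{proof}

\begin{lemma}\label{contour}
Let $X$ be a fixed real linear combination of functions $1$, $J_\phi$ and $L^{-j}\zeta^{(j)}M_P$. Then
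\[
\E|X|^2=(1+O(1/L))\langle X,X\rangle-2\real\langle AX,X\rangle+O(1/T).
\]
\end{lemma}

\begin{proof}
Integrate $\frac1{2\pi i}\frac{\zeta'}{\zeta}(s)X(s)X(1-s)\omega(s)$ around the strip $-1\le\real s\le2$, and multiply by $2\sqrt\pi/(HL)$. The residues at the zeros give $\E|X|^2$. Poles on the real axis are negligible here and below, because of the factor $\omega$. The line $\real s=2$ gives $-\langle AX,X\rangle$.

Write $\zeta(s)=\chi(s)\zeta(1-s)$. On the line $\real s=-1$ use
\[
-\frac{\zeta'}{\zeta}(s)=\frac{\zeta'}{\zeta}(1-s)-\frac{\chi'}{\chi}(s).
\]
Since $\omega(1-\bar s)=\overline{\omega(s)}$, the first term gives $-\overline{\langle AX,X\rangle}$. Move the second to $\real s=\frac12$. There $X(s)X(1-s)\omega(s)\ge0$, and $-\chi'/\chi(\frac12+it)=L+O(1)$ for $T/2\le t\le3T$. This term therefore gives $(1+O(1/L))\langle X,X\rangle+O(1/T)$.
\end{proof}

We shall build everything from the ratios
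\begin{equation}\label{ratio}
h(s)=\prod_{i=1}^2\frac{\zeta(s+\alpha_i/L)}{\zeta(s+\delta_i/L)}=\sum_m\frac{h_m}{m^s},\qquad |\real\alpha_i|,\ |\real\delta_i|\le1 .
\end{equation}
The size of the shifts is measured by $Z:=2+\max_i\max(|\alpha_i|,|\delta_i|)$.

\begin{lemma}\label{diagonal}
Let $Y(s)=\sum_{n\le T^\psi}b_nn^{-s}$ with $b_n\ll1$ and $\psi<(1+\eta)/2$. For some $c>0$, uniformly in the shifts,
\[
\Big\|\langle h,Y\rangle-\sum_n\frac{h_nb_n}n\Big\|\ll T^{-c}.
\]
\end{lemma}

\begin{proof}
Termwise integration gives
\[
\langle h,Y\rangle=\sum_{m,n}\frac{h_mb_n}{\sqrt{mn}}\Big(\frac nm\Big)^{i\tau}\exp\Big(-\frac{H^2}4\log^2\frac mn\Big).
\]
Terms with $|\log(m/n)|>L/H$ are negligible. Group the other terms with $m\ne n$ according to the reduced fraction $m'/n'=m/n$. Each group has coefficient $O(T^\eps/n')$, and for each $n'$ there are $O(n'L/H)$ values of $m'$. The frequencies $\log(m'/n')$ are $\gg T^{-2\psi}$ apart. By the mean value theorem of Montgomery and Vaughan \cite{mv}, the mean square of these terms is $\ll(1+T^{2\psi-1})T^{3\eps}/H$.
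\end{proof}

Let $|\beta|\le1$ and write
\begin{equation}\label{D}
D(u)=h(u)\zeta(u-\beta/L)=\sum_m\frac{a_m}{m^u}=\prod_pD_p(u),\qquad
\lambda_p(u)=1-\frac{p}{(p-1)D_p(u)} .
\end{equation}

\begin{lemma}\label{twist}
For square-free $n\le T$ and large $T$, the difference
\[
\sum_m\frac{a_m\e(-m/n)}{m^u}-D(u)\prod_{p\mid n}\lambda_p(u)
\]
continues holomorphically to $\real u\ge\frac12+\eps$ and is $O(n^{1/2}(TZ|u|)^\eps)$ there. On the line $\real u=\frac12+\eps$, the subtracted term obeys the same bound.
\end{lemma}

\begin{proof}
Sort $m$ by $g=(m,n)$, and write $n=gq$, $m=gm'$. Then
\[
\mathbf 1_{(m',q)=1}\e(-m'/q)=\frac1{\varphi(q)}\sum_{\xi\bmod q}G(\bar\xi)\xi(-m'),
\]
where the Gauss sums satisfy $|G(\bar\xi)|\le\sqrt q$, and $G=\mu(q)$ for the principal character.

The principal characters together give an Euler product. Its factor is $D_p$ at $p\nmid n$, and $D_p-1-\frac1{p-1}=D_p\lambda_p$ at $p\mid n$.

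For any $\xi$, the series $\sum_{m'}a_{gm'}\xi(m')(gm')^{-u}$ is obtained from $D(u)$ by replacing each $\zeta$ with the $L$-function of $\xi$, and multiplying by a bounded holomorphic factor for each $p\mid g$. Under GRH, these $L$-functions and their reciprocals are $O((q(2+|s|))^{\eps/10})$ for $\real s\ge\frac12+\frac\eps2$, away from the pole in the principal case \cite[\S5.7]{ik}. Summing over $\xi$ and $g$ proves the lemma.
\end{proof}

\section{Constructing a mollifier}

\subsection{The linear case $d=1$}
Conrey, Ghosh and Gonek use the fact that $1-L^{-1}\zeta'M_P$ equals $1$ at every multiple zero. Its mean square over the zeros is therefore an upper bound for $1-\kappa_1$.

\subsection{The general case $d\ge1$}
Let $\Psi(a,b)=\sum_{j=0}^dP_j(a)b^j$, with real $P_j\in C_c^\infty((-\infty,\eta/2))$. Put
\[
F_\Psi(s):=\sum_{j=0}^d\frac{(-1)^j}{L^j}\zeta^{(j)}(s)M_{P_j}(s)
=\sum_{m,n}\frac{\mu(n)}{(mn)^s}\Psi\Big(\frac{\log n}L,\frac{\log m}L\Big),
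\]
the last series being valid for $\real s>1$. We call
\[
X=x_0+F_\Psi+J_\phi,\qquad x_0\in\R,\quad \phi\in C_c^\infty\big((-\infty,\tfrac{1+\eta}2)\big),
\]
an \emph{admissible} function. The data $x_0,\Psi,\phi$ do not depend on $T$.

Suppose in addition that $\phi$ is as in Lemma \ref{test}, and let $x\ge0$. Take
\begin{equation}\label{detector}
X=1-F_\Psi-x\big(J_\phi+d+1-\tfrac12\phi(0)\big).
\end{equation}
If $m(\rho)>d$ and $T/2\le\gamma\le3T$, then $F_\Psi(\rho)=0$, and the lemma gives $\real X(\rho)\ge1-O(1/L)$. Hence, uniformly in $\tau$,
\begin{equation}\label{chebyshev}
\E\mathbf 1_{m(\rho)>d}\le(1+o(1))\E|X|^2+o(1).
\end{equation}

\subsection{The symbol of a mollifier}
The \emph{constant term} and the \emph{symbol} of an admissible function $X=x_0+F_\Psi+J_\phi$ are
\[
X_0:=x_0+\Psi(0,0),\qquad c_X(a,b):=(\partial_b-\partial_a)\Psi(a,b)+\phi(a+b)\qquad(0\le a,b\le1).
\]
The symbol of $F_\Psi$ can be prescribed freely.

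\begin{lemma}\label{prescribe}
Let $c(a,b)$ be a polynomial in $b$ of degree at most $d$, with real coefficients in $C_c^\infty((-\infty,\eta/2))$. Then some $F_\Psi$ has symbol $c$ and constant term $\int_0^\infty c(a,-a)\,da$.
\end{lemma}

\begin{proof}
Take $\Psi(a,b)=\int_0^\infty c(a+u,b-u)\,du$, cut off smoothly in the region $a<-1$.
\end{proof}

\section{Main result for the discrete moment}

For $X_0\in\R$ and real $c\in L^2([0,1]^2)$ define
\begin{equation}\label{G}
\mathcal G(X_0,c):=\int_0^1\!\!\int_0^1\Big(c(a,b)-\int_0^1c(a,b')\,db'\Big)^2db\,da+\int_0^1\Big(X_0-\int_0^1c(a,b)\,da\Big)^2db .
\end{equation}

\begin{theorem}\label{moment}
Assume \textnormal{GRH}. If $X$ is admissible, then $\big\|\E|X|^2-\mathcal G(X_0,c_X)\big\|\to0$ as $T\to\infty$.
\end{theorem}

For example, let $X=L^{-1}\zeta'M_P$ with $P(0)=1$. Then $X_0=0$ and $c_X=bP'(a)-P(a)$, so
\[
\mathcal G=\frac1{12}\int_0^1P'^2+\Big(\int_0^1P\Big)^2+\int_0^1P+\frac13 .
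\]
This is the main term of \cite{cgg,bhb}.

We first attach a symbol to the ratio \eqref{ratio}. Let $r(z)=\prod_i(z+\delta_i)/(z+\alpha_i)$ and
\[
\widehat c_h(w,z):=\frac{r(z)/r(w)-1}{w-z}.
\]
This is a polynomial of degree at most one in each of $w,z$, divided by $\prod_i(z+\alpha_i)(w+\delta_i)$. Hence there is an exponential polynomial $c_h$ such that
\[
\widehat c_h(w,z)=\int_0^\infty\!\!\int_0^\infty c_h(a,b)e^{-wa-zb}\,da\,db\qquad(\real w,\ \real z>1),
\]
and $c_h(a,b)\ll Z^{O(1)}(1+a)(1+b)e^{a+b}$.

\begin{proposition}\label{pairing}
Let $P$ and $\phi$ satisfy the support conditions of \textnormal{\S3.2}, and let $|\beta|\le1$. Let $(Y,Y_0,c_Y)$ be one of the triples
\[
(1,1,0),\qquad (J_\phi,0,\phi(a+b)),\qquad
\big(\zeta(s+\beta/L)M_P(s),\ P(0),\ -(P'(a)+\beta P(a))e^{-\beta b}\big).
\]
There is a constant $B$ such that, uniformly in the shifts,
\begin{equation}\label{pair}
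\Big\|\langle h,Y\rangle-Y_0-\int_0^1\!\!\int_0^1c_hc_Y\,da\,db\Big\|\ll Z^B/L .
\end{equation}
\end{proposition}

\begin{proof}
For $Y=1$ this is Lemma \ref{diagonal}. For $Y=J_\phi$, Mertens' theorem evaluates the diagonal in that lemma as
\[
\frac1L\sum_n\frac{h_n\Lambda(n)}n\phi\Big(\frac{\log n}L\Big)=\int_0^1\phi(x)\sum_i(e^{-\alpha_ix}-e^{-\delta_ix})\,dx+O(Z/L).
\]
The last sum over $i$ has Laplace transform $-r'(z)/r(z)=\widehat c_h(z,z)$. It therefore equals $\int_0^xc_h(a,x-a)\,da$, and \eqref{pair} follows.

Now take the third triple. We may suppose $Z\le T^\eps$, since $\langle h,Y\rangle\ll T^{O(1)}$ uniformly. Write $\beta'=\beta/L$ and $b_n=\mu(n)P(\log n/L)$. The $b_n$ are supported on $n\le N=T^\theta$ for some $\theta<\eta/2$.

\medskip\noindent\emph{Step 1: the functional equation.}
With $a_m$ as in \eqref{D},
\[
h(s)Y(1-s)=\chi(1-s+\beta')\sum_{m,n}\frac{a_mb_n}n\Big(\frac mn\Big)^{-s}.
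\]
The function $\chi(1-s)$ is the Mellin transform of $2\cos2\pi y$. As in \cite{bch,conrey}, this gives
\[
\frac1{iH\sqrt\pi}\int_{(2)}\chi(1-s+\beta')y^{-s}\omega(s)\,ds=y^{-\beta'}\int_0^\infty\big(\e(yv)+\e(-yv)\big)\Omega(v)\,dv,
\]
where $\Omega(v)=v^{s_0-\beta'-1}\exp(-\frac14H^2\log^2v)$.

Integrate by parts repeatedly against the phases $\tau\log v\pm2\pi yv$. The integral containing $\e(yv)$ is $O_C((T+y)^{-C})$ for every $C$. The same holds for $\e(-yv)$ unless $T/2\le2\pi y\le3T$. Fix $\Phi\in C_c^\infty((0,\infty))$ equal to $1$ on $[1/(4\pi),3/(2\pi)]$, and put
\[
f_v(y)=\Phi(y/T)\,y^{-\beta'}\e(-y(v-1)).
\]
We obtain
\begin{equation}\label{step1}
\langle h,Y\rangle=\int_{|\log v|\le L/H}\Omega(v)\sum_{m,n}\frac{a_mb_n}n\e\Big(-\frac mn\Big)f_v\Big(\frac mn\Big)\,dv+O(1/T).
\end{equation}

\medskip\noindent\emph{Step 2: the error term.}
The inner sum in \eqref{step1} equals $\frac1{2\pi i}\int_{(2)}\mathcal D(u)\widetilde f_v(u)\,du$, where
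\[
\mathcal D(u)=\sum_nb_nn^{u-1}\sum_m\frac{a_m\e(-m/n)}{m^u},\qquad
\widetilde f_v(u)=\int_0^\infty f_v(y)y^{u-1}dy\ll_C T^{\real u}\Big(\frac{TL}{H|u|}\Big)^C.
\]
Move the line to $\real u=\frac12+\eps$, and truncate it at $|\imag u|\le V:=T^{1+\eps}/H$. Up to a negligible error, the sum becomes $\int f_v(y)(R_0(y)+R_1(y))\,dy$. Here $R_0(y)$ is the sum of the residues of $\mathcal D(u)y^{u-1}$, and
\[
R_1(y)=\frac1{2\pi i}\int_{1/2+\eps-iV}^{1/2+\eps+iV}\mathcal D(u)y^{u-1}\,du .
\]
By Lemma \ref{twist},
\begin{equation}\label{Dbound}
\mathcal D(u)\ll NT^{O(\eps)}
\end{equation}
on this segment. Plancherel's theorem then gives $\int_0^\infty|R_1(y)|^2y^{-2\eps}dy\ll N^2VT^{O(\eps)}$.

Put $g_j(y)=\Phi(y/T)y^{-\beta'}R_j(y)$ and $\widehat g_j(x)=\int g_j(y)\e(-xy)\,dy$. The contribution of $R_j$ to \eqref{step1} is
\[
I_j(\tau)=\int_{|\log v|\le L/H}\Omega(v)\,\widehat g_j(v-1)\,dv .
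\]
The function $g_1$ does not depend on $\tau$, and $\Omega(v)$ is $v^{i\tau}$ times a bounded function independent of $\tau$. Two more applications of Plancherel's theorem yield
\[
\|I_1\|^2\ll\frac1T\int|\widehat g_1|^2=\frac1T\int|g_1|^2\ll\frac{N^2T^{O(\eps)}}H .
\]
Since $2\theta<\eta$, this is a negative power of $T$.

\medskip\noindent\emph{Step 3: the residues.}
Let $\mathcal R$ be the rectangle with vertices $\pm2\pm iZ$. By Lemma \ref{twist}, with $u=1+z/L$,
\begin{equation}\label{R0}
R_0(y)=\frac1{2\pi iL}\oint_{\mathcal R}D(u)\,y^{z/L}\sum_nb_nn^{z/L}\prod_{p\mid n}\lambda_p(u)\,dz .
\end{equation}
On $\mathcal R$ we have $D(u)\ll L^{O(1)}$, and $\lambda_p(u)\ll1/p$ for $p\le T$. Thus $g_0^{(k)}\ll_kZL^{O(1)}(Z/T)^k$, and $\widehat g_0(v-1)$ is negligible unless $|v-1|\le T^{2\eps-1}$. In that range $\Omega(v)=e^{i\tau(v-1)}+O(HT^{-1+O(\eps)})$. Fourier inversion gives
\[
I_0(\tau)=g_0(\tau/2\pi)+O(HT^{-1+O(\eps)}).
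\]
If $Z>L^{1/2}$, the bound $g_0\ll ZL^{O(1)}$ already proves \eqref{pair}. So let $Z\le L^{1/2}$.

Insert \eqref{inversion} into \eqref{R0}, with $\real w=3$. We have $\lambda_p(u)=a_pp^{-u}-p^{-1}+O(p^{-7/4})$, so the sum over $n$ becomes the absolutely convergent product
\[
\prod_p\big(1-\lambda_p(u)p^{(z-w)/L}\big)=\frac{\zeta(1+(w-z)/L)}{D(1+w/L)}\,\mathcal A .
\]
The Euler product $\mathcal A$ is a bounded holomorphic function of $z/L$, $w/L$, $\beta/L$, $\alpha_i/L$, $\delta_i/L$ when their real parts lie in $[-\frac1{100},\frac1{100}]$. At the origin $D_p(1)=(1-1/p)^{-1}$ and $\lambda_p(1)=0$, so $\mathcal A=1$ there. Hence $\mathcal A=1+O((Z+|w|)/L)$.

The range $|w|>L^{1/2}$ is negligible by the decay of $\check P$. In the remaining range use $\zeta(1+x/L)=(L/x)(1+O(|x|/L))$ and $\log(\tau/2\pi)=L+O(1)$. This gives
\[
g_0\Big(\frac\tau{2\pi}\Big)=\frac1{(2\pi i)^2}\int_{(3)}\oint_{\mathcal R}\frac{e^{z-\beta}}{z-\beta}\Big(\frac1{w-z}+\widehat c_h(w,z)\Big)(w-\beta)\check P(w)\,dz\,dw+O\Big(\frac{Z^{O(1)}}L\Big).
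\]
The term $1/(w-z)$ contributes $P(0)$. For the other term, Laplace inversion shows that
\[
\frac1{2\pi i}\oint_{\mathcal R}\frac{e^{z-\beta}}{z-\beta}\widehat c_h(w,z)\,dz=\int_0^\infty\!\!\int_0^1c_h(a,b)e^{-wa-\beta b}\,db\,da .
\]
The integral over $w$ now replaces $e^{-wa}$ by $-P'(a)-\beta P(a)$. This proves \eqref{pair}.
\end{proof}

\begin{proof}[Proof of Theorem \textnormal{\ref{moment}}]
For a single ratio $h=\zeta(s+\alpha/L)/\zeta(s+\delta/L)$ one finds
\[
c_h(a,b)=(\delta-\alpha)e^{-\delta a-\alpha b}=(\partial_b-\partial_a)e^{-\delta a-\alpha b}.
\]
The function $F_\Psi$ is obtained from such ratios by differentiating in $\alpha$ at $0$ and applying \eqref{inversion} on $\real\delta=0$. Likewise $J_\phi$ is obtained from $A(s+\delta/L)=-\partial_\alpha h|_{\alpha=\delta}$, and the corresponding derivative of $c_h$ is $e^{-\delta(a+b)}$.

Write the derivatives as Cauchy integrals over circles of radius $1$. This gives a complex measure $\nu$ on the shifts, independent of $T$ and with all moments finite, such that
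\[
X=\int h\,d\nu\quad\text{on }\real s=2,\qquad X_0=\int d\nu,\qquad c_X=\int c_h\,d\nu .
\]

Next, $Ah$ is the derivative at $\delta_2=0$ of $h(s)\zeta(s)/\zeta(s+\delta_2/L)$. The extra ratio multiplies $r(z)$ by $1+\delta_2/z$. So the corresponding derivative of $\widehat c$ is
\[
\frac{r(z)}{r(w)}\cdot\frac1{zw}=\frac1{zw}+\Big(\frac1z-\frac1w\Big)\widehat c_h(w,z),
\]
which is the transform of $1+\int_0^bc_h(a,b')\,db'-\int_0^ac_h(a',b)\,da'$.

In the second argument of the pairing, $X$ is a combination of the functions $Y$ of Proposition \ref{pairing} and their derivatives at $\beta=0$. Write $c=c_X$. By the proposition and Minkowski's inequality, in the norm $\|\cdot\|$ we have
\begin{align*}
\langle X,X\rangle&\to X_0^2+\iint c^2,\\
\langle AX,X\rangle&\to\iint c(a,b)\Big(X_0+\int_0^bc(a,b')\,db'-\int_0^ac(a',b)\,da'\Big)da\,db\\
&\qquad=X_0\iint c+\frac12\int\Big(\int c\,db\Big)^2da-\frac12\int\Big(\int c\,da\Big)^2db,
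\end{align*}
where unmarked integrals are over $[0,1]$. Substituting these limits in Lemma \ref{contour} gives \eqref{G}.
\end{proof}

\section{Specializing the coefficients}

Let $\mathsf P_j$ be the $j$th Legendre polynomial. Put $\ell_j(b)=\mathsf P_j(1-2b)$ and $p_j(a)=\ell_j(-a)$. If $c(a,b)=\sum_{j\ge0}c_j(a)\ell_j(b)$, then by orthogonality
\begin{equation}\label{legendre}
\mathcal G(X_0,c)=\Big(X_0-\int_0^1c_0\Big)^2+\sum_{j\ge1}\frac{Q(c_j)}{2j+1},\qquad
Q(g):=\int_0^1g^2+\Big(\int_0^1g\Big)^2 .
\end{equation}
Given $0\le\theta\le\frac12$ and $0<\psi\le1$, set $\phi(u)=\frac2\psi\max(1-|u|/\psi,0)$ and
\[
\phi_j(a)=(2j+1)\int_0^1\phi(a+b)\ell_j(b)\,db,\qquad \sigma_j=\int_\theta^1\phi_j,\qquad \pi_j=\int_0^\theta p_j .
\]
Define
\begin{align*}
k_j&=(2j+1)\Big(\int_0^\theta p_j^2-\frac{\pi_j^2}{1+\theta}\Big),
&K_d&=1+\sum_{j=1}^dk_j,\\
e_j&=\int_0^\theta\phi_jp_j+\frac{\sigma_j\pi_j}{1+\theta},
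&\Gamma_d&=d+1-\frac1\psi-\frac\psi3-\sum_{j=1}^de_j,\\
v_j&=\frac1{2j+1}\Big(\int_0^\theta\phi_j^2+\Big(\int_0^1\phi_j\Big)^2-\frac{\sigma_j^2}{1+\theta}\Big),
&V_d&=\frac13-\frac{\psi^2}9-\sum_{j=1}^dv_j .
\end{align*}

\begin{theorem}\label{general}
Assume \textnormal{GRH}. Let $d\ge1$, $0<\eta\le1$, $0\le\theta\le\eta/2$ and $0<\psi\le(1+\eta)/2$. Then $V_d>0$ and
\[
\kappa_d(\eta)\ge1-\frac1{W_d},\qquad\text{where}\quad W_d:=K_d+\frac{\max(\Gamma_d,0)^2}{V_d}.
\]
\end{theorem}

\begin{proof}
The function $\phi(a+b)$ is symmetric in $a,b$ and vanishes for $a+b\ge1$. Comparing \eqref{G} with \eqref{legendre} for this function, we find
\begin{equation}\label{phisums}
\int_0^1\phi_0=\int_0^1u\phi(u)\,du=\frac\psi3,\qquad
\sum_{j\ge1}\frac{Q(\phi_j)}{2j+1}=\int_0^1u\phi(u)^2du-\frac{\psi^2}9=\frac13-\frac{\psi^2}9 .
\end{equation}
We have $v_j\le Q(\phi_j)/(2j+1)$. Also $\phi(a+b)$ is not a polynomial in $b$ when $0<a<\psi$, so some $\phi_j$ with $j>d$ is non-zero. Hence $V_d>0$.

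We first ignore the smoothness conditions. Let $x\ge0$ and $y\in\R$. In \eqref{detector}, give $F_\Psi$ the symbol $\sum_{j=1}^dc_j(a)\ell_j(b)$, where
\[
c_j(a)=\Big[y(2j+1)\Big(p_j(a)-\frac{\pi_j}{1+\theta}\Big)-x\Big(\phi_j(a)+\frac{\sigma_j}{1+\theta}\Big)\Big]\mathbf 1_{[0,\theta]}(a).
\]
By Lemma \ref{prescribe}, its constant term is $\sum_j\int_0^\theta c_jp_j=\sum_j(yk_j-xe_j)$.

The Legendre coefficients of $c_X$ are $-(c_j+x\phi_j)$, with $c_j=0$ for $j=0$ and $j>d$. The first square in \eqref{legendre} is thus $(1-y(K_d-1)-x\Gamma_d)^2$. For $1\le j\le d$,
\[
\int_0^1(c_j+x\phi_j)=\frac{y(2j+1)\pi_j+x\sigma_j}{1+\theta}.
\]
The terms in $xy$ then cancel in $Q(c_j+x\phi_j)$, leaving
\[
\frac{Q(c_j+x\phi_j)}{2j+1}=y^2k_j+\frac{x^2}{2j+1}\Big(\int_\theta^1\phi_j^2+\frac{\sigma_j^2}{1+\theta}\Big)
=y^2k_j+x^2\Big(\frac{Q(\phi_j)}{2j+1}-v_j\Big).
\]
With \eqref{phisums} this gives
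\[
\mathcal G=\big(1-y(K_d-1)-x\Gamma_d\big)^2+y^2(K_d-1)+x^2V_d .
\]
The choice $y=1/W_d$, $x=\max(\Gamma_d,0)/(V_dW_d)$ makes $\mathcal G=1/W_d$.

We now restore smoothness. Approximate each $c_j$ in $L^2([0,1])$ by functions in $C_c^\infty((-\infty,\eta/2))$. Approximate $\psi^{-1}\mathbf 1_{[-\psi/2,\psi/2]}$ in $L^2$ by real even $f\in C_c^\infty((-\psi/2,\psi/2))$ with $\int f=1$, so that $2f*f\to\phi$ uniformly. The form $\mathcal G$ is continuous under these approximations. So for each $\Delta>0$ there are $0<\eta'<\eta$ and a function $X$ of the form \eqref{detector}, admissible for $\eta'$, with
\[
\mathcal G(X_0,c_X)\le1/W_d+\Delta .
\]
Use Sections 2--4 with $H=T^{\eta'}$. By \eqref{chebyshev} and Theorem \ref{moment},
\[
\E\mathbf 1_{m(\rho)>d}\le1/W_d+\Delta+\mathcal E(\tau),\qquad\text{where }\mathcal E\ge0\text{ and }\|\mathcal E\|\to0 .
\]

It remains to remove the weight. Let $I=(t,t+T^\eta]\subset[T,2T]$. It contains $(1+o(1))T^\eta L/2\pi$ ordinates. All but $O(HL^2)$ of them are at distance at least $HL$ from the endpoints, and for these $\int_I\omega(\rho)\,d\tau=(1+o(1))H\sqrt\pi$. Integrating the last inequality over $I$, we see that the proportion of zeros in $I$ with $m(\rho)>d$ is at most
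\[
(1+o(1))\Big(\frac1{W_d}+\Delta+\frac1{T^\eta}\int_I\mathcal E(\tau)\,d\tau\Big).
\]
If $\eta<1$, the last term has mean $o(1)$ over $t\in[T,2T-T^\eta]$, so it is $o(1)$ outside a set of measure $o(T)$. If $\eta=1$, take $I=(T,2T]$ and sum over dyadic intervals. Finally let $\Delta\to0$.
\end{proof}

\section{Numerical aspects}

\begin{proof}[Proof of Theorem \textnormal{\ref{main}}]
Take $\eta=1$, $\theta=\frac12$ and $\psi=1$. Then
\begin{align*}
p_1&=1+2a,&\phi_1&=(1-a)^2(1+2a),\\
p_2&=1+6a+6a^2,&\phi_2&=5a^2(1-a)^2,\\
p_3&=1+12a+30a^2+20a^3,&\phi_3&=7a^2(1-a)^2(2a-1).
\end{align*}
Integrating these polynomials gives the following values.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|cccccc|ccc}
j&\pi_j&\int_0^{1/2}p_j^2&\sigma_j&\int_0^1\phi_j&\int_0^{1/2}\phi_j^2&\int_0^{1/2}\phi_jp_j&k_j&e_j&v_j\\ \hline
1&\frac34&\frac76&\frac3{32}&\frac12&\frac{383}{1120}&\frac{47}{80}&\frac{19}8&\frac{203}{320}&\frac{3501}{17920}\\
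2&\frac32&\frac{107}{20}&\frac1{12}&\frac16&\frac5{252}&\frac{215}{672}&\frac{77}4&\frac{271}{672}&\frac{13}{1512}\\
3&\frac{57}{16}&\frac{505}{14}&\frac7{192}&0&\frac7{1980}&-\frac{3083}{11520}&\frac{24739}{128}&-\frac{4171}{23040}&\frac{1151}{3041280}
\end{array}
\]
For $d=2$ we obtain
\[
K_2=\frac{181}8,\qquad \Gamma_2=\frac{1409}{2240},\qquad V_2=\frac{8833}{483840},\qquad
W_2=\frac{181}8+\frac{53602587}{2473240}=44.298\ldots .
\]
Hence $\kappa_2>0.97742>43/44$.

For $d=3$ we have $K_3>215.89$, $\Gamma_3>1.81$ and $V_3<0.01788$, so $W_3>399$.

For $d=4,5$ we use only $W_d\ge K_d$. Here
\[
\pi_4=\frac{75}8,\qquad 9\int_0^{1/2}p_4^2=\frac{170657}{64},\qquad
\pi_5=\frac{843}{32},\qquad 11\int_0^{1/2}p_5^2=\frac{479201}{16}.
\]
Thus $k_4>2139.17$ and $k_5>24860.77$, which give $K_4>2355$ and $K_5>27215$.
\end{proof}

The table can be compared with earlier work in two ways. Dropping the sum over primes for $d=2$ gives $1-1/K_2=0.9558\ldots$, in agreement with \cite{cgg}. For $d=1$ we have $K_1=27/8$, $\Gamma_1=31/960$ and $V_1=4331/161280$, which give $0.70707\ldots$. This lies just below the optimum $0.70736\ldots$ found in \cite{xu} for second-moment arguments of this kind.

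\begin{proof}[Proof of Theorem \textnormal{\ref{local}}]
For any $\theta$,
\[
K_1=1+3\Big(\theta+2\theta^2+\frac43\theta^3-\theta^2(1+\theta)\Big)=(1+\theta)^3 .
\]
Taking $\theta=\eta/2$ gives the first bound. For the second, take $\theta=0$ and $\psi=\frac12$. Then all the $k_j$, $e_j$ and $v_j$ vanish, so $K_d=1$, $\Gamma_d=(6d-7)/6$ and $V_d=11/36$.
\end{proof}

\section{Further remarks and future work}

\begin{enumerate}
\item[(1)] The limit $\theta\le\frac12$ comes from \eqref{Dbound}, where the sums over characters and moduli are estimated trivially. The Kloosterman sum estimates that give the length $T^{4/7}$ in \cite{conrey,przz} do not apply directly, because of the factor $\zeta'/\zeta$ in $\langle AX,X\rangle$. If Theorem \ref{moment} held at that length, it would give $\kappa_1\ge1-(7/11)^3>0.742$. If it held at every length, it would give $\kappa_1=1$.
\item[(2)] We have used second moments only. For $d=1$, Xu \cite{xu} gains further from fourth moments of short polynomials. It would be natural to combine that device with Theorem \ref{moment} for $d\ge2$.
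\item[(3)] The symbol was suggested by the expansion of ratios of characteristic polynomials of unitary matrices in Schur functions, as in Bump and Gamburd \cite{bg}. The value $c_X(a,b)$ plays the part of the coefficient of a hook with arm $a$ and leg $b$. It may be possible to simplify the main terms of \cite{przz} by bringing in the remaining partitions.
\end{enumerate}

\end{document}
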